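# Proper models for presentable homotopy theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every combinatorial model category is Quillen equivalent to a proper one. This answers a question of Rezk for all presentable homotopy theories. The proper model can be taken combinatorial and simplicial, with either every object fibrant or every object cofibrant. If the terminal object of the homotopy theory is strict, as it is for ring spectra, then both conditions can be met at once. The last two constructions rest on a Nielsen–Schreier property of algebraically fibrant objects: the cofibrant ones are closed under subalgebras and non-empty products.

## 1. Introduction

A model category is *left proper* if its weak equivalences are stable under pushout along cofibrations, *right proper* if they are stable under pullback along fibrations, and *proper* if both hold. These conditions make coslices and slices homotopy invariant, and they are hypotheses of the standard existence theorems for left and right Bousfield localizations. However, they belong to a presentation and not to the homotopy theory presented. Joyal's model for $(\infty,1)$-categories is not right proper, for example, while Bergner's is proper. Rezk [Rez02] asked whether every reasonable homotopy theory has a proper model, and he showed that this is so for algebras over a simplicial algebraic theory.

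For combinatorial model categories, each half of the question has been settled separately. Dugger [Dug01] and Ching–Riehl [CR14] give models in which all objects are cofibrant, and these are left proper. Nikolaus [Nik11] and Bourke–Henry [BH22] give models in which all objects are fibrant, and these are right proper. Dugger's models cannot in general do both jobs: a presentable $\infty$-category is presented by a right proper localization of injective simplicial presheaves exactly when it is locally cartesian closed [GK17]. To our knowledge, the existence of a proper model in general has remained open.

### Searching for a proper model

Our first model has a parallel in the work of Moser, Sarazola and Verdugo on double categories [MSV25]. They fix a class of trivial fibrations before choosing any weak equivalences. Following Lack [Lac02], they compute pushouts of these maps along the generating cofibrations, and deduce that *every* model structure with these trivial fibrations is left proper. The smallest such structure has all objects fibrant, so it is right proper as well.

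We show that this situation can be arranged in any presentable homotopy theory. The role of double categories is played by a simplicial version of Nikolaus's algebraically fibrant objects.

**Theorem A** (Theorem 4.1). *Every combinatorial model category is Quillen equivalent to a proper, combinatorial, simplicial model category in which every object is fibrant.*

As for double categories, every other model structure with the same trivial fibrations is a left proper localization of this one (Theorem 4.2).

### Making every object cofibrant

The dual statement does not follow by duality, since opposites of combinatorial model categories are rarely combinatorial. We obtain it from a closer look at the cofibrant objects of the model in Theorem A. They turn out to be characterized by unique readability and well-foundedness, just as term algebras are (Theorem 5.4). Both properties pass to subalgebras and non-empty products. The cofibrant objects over a fixed contractible one therefore form a complete and cocomplete category on their own.

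**Theorem B** (Theorem 6.1). *Every combinatorial model category is Quillen equivalent to a proper, combinatorial, simplicial model category in which every object is cofibrant.*

### Applications

One may next ask for a model in which all objects are both fibrant and cofibrant, as they are in Strøm's model structure [Str72]. Call a terminal object of an $\infty$-category *strict* if every morphism out of it is an equivalence. The zero ring is an example.

**Theorem C** (Theorem 7.2). *Every presentable $\infty$-category with a strict terminal object is presented by a combinatorial simplicial model category in which every object is both fibrant and cofibrant.*

This applies to $E_n$-ring spectra for $1\le n\le\infty$ and to animated commutative rings. Some hypothesis is needed, as spaces with two base points have no such model (Proposition 7.4). Thus Theorems A and B cannot be merged in general.

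We do not decide whether spaces or spectra have a model as in Theorem C, and we do not treat Rezk's question for non-presentable homotopy theories.

## 2. Preliminaries: model categories

We fix a convenient presentation in §2.1, and collect tools for building model structures in §2.2. Throughout, "Quillen equivalent" means connected by a zigzag of Quillen equivalences.

### 2.1. Presentations

The following combines Dugger's theorem [Dug01] with [Lur09, Propositions A.3.7.3 and A.3.7.6].

**Theorem 2.1.** *The presentable $\infty$-categories are exactly those underlying combinatorial model categories. Every combinatorial model category is Quillen equivalent to a combinatorial simplicial model structure on the simplicial presheaves on a small category, whose cofibrations are the monomorphisms.*

**Notation 2.2.** We fix such a model category $\mathcal E$, and write $\operatorname{Hom}(A,Z)$ for its simplicial mapping spaces. An $n$-simplex of $\operatorname{Hom}(A,Z)$ is thus a map $\Delta^n\times A\to Z$. An *element of $Z$ of degree $n$* is an element of one of the sets $Z(c)_n$.

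Let $I$ and $J$ be sets of generating cofibrations and generating trivial cofibrations. We write the maps $j\in J$ as inclusions $A_j\subset B_j$, and we may assume $A_j\ne B_j$. Fix an uncountable regular cardinal $\lambda$ such that the terminal presheaf and all $\Delta^n\times A_j$ are $\lambda$-presentable.

Since $\mathcal E$ is simplicial and all its objects are cofibrant, we have the following standard facts.

- **(E1)** The pushout of a weak equivalence along a monomorphism is a weak equivalence.
- **(E2)** A levelwise weak equivalence between ordinal-indexed chains of monomorphisms induces a weak equivalence between their unions.
- **(E3)** For a simplicial subset $K\subseteq L$ and $j\in J$, the inclusion $K\times B_j\cup L\times A_j\subseteq L\times B_j$ is a trivial cofibration.

### 2.2. Transfer and restriction

**Theorem 2.3** ([Hir03, Theorem 11.3.2]). *Let $\mathcal N$ be locally presentable, and let $U\colon\mathcal N\to\mathcal E$ have a left adjoint $F$. Suppose that $U$ sends relative $FJ$-cell complexes to weak equivalences. Then $\mathcal N$ has a model structure generated by $FI$ and $FJ$, whose weak equivalences and fibrations are created by $U$.*

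**Theorem 2.4** ([AR94, Theorem 2.48]). *Suppose that a full subcategory of a locally presentable category is closed under limits, and under $\kappa$-filtered colimits for some regular cardinal $\kappa$. Then it is reflective and locally presentable.*

**Remark 2.5.** Suppose that a right Quillen functor preserves and reflects all weak equivalences, and that the unit is a weak equivalence at every cofibrant object. Then it is a Quillen equivalence, by 2-out-of-3.

**Lemma 2.6.** *Let $\mathcal N$ be a right proper, combinatorial, simplicial model category. Let $\mathcal N'$ be a full subcategory closed under limits, cotensors and $\lambda$-filtered colimits, with reflection $R$. Suppose that:*

1. *the fibrations and weak equivalences of $\mathcal N$ that lie in $\mathcal N'$ are those of a model structure on $\mathcal N'$;*
2. *$X\to RX$ is a weak equivalence for every cofibrant $X\in\mathcal N$.*

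*Then $\mathcal N'$ is right proper, combinatorial and simplicial, and its inclusion is a right Quillen equivalence.*

*Proof.* The category $\mathcal N'$ is locally presentable by Theorem 2.4. By adjunction, $R$ sends generating sets for $\mathcal N$ to generating sets for $\mathcal N'$. Tensors are given by $R(K\otimes X)$. Right properness and the cotensor form of the simplicial axiom involve only limits, cotensors, fibrations and weak equivalences, so they are inherited. The last claim follows from Remark 2.5. ∎

## 3. Left properness

We introduce our category and its trivial fibrations in §3.1. In §3.2 we compute pushouts along its cofibrations.

### 3.1. Algebras and their trivial fibrations

**Definition 3.1.** A *partial algebra* is an object $Z\in\mathcal E$ together with, for each $j\in J$, a simplicial subset $D_j\subseteq\operatorname{Hom}(A_j,Z)$ and a simplicial map
$$s_j\colon D_j\longrightarrow \operatorname{Hom}(B_j,Z)$$
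such that $s_j(a)$ extends $a$ for every simplex $a$. A *morphism* of partial algebras is a map in $\mathcal E$ that preserves the $D_j$ and commutes with the $s_j$.

An *algebra* is a partial algebra with $D_j=\operatorname{Hom}(A_j,Z)$ for all $j$. We write $\mathrm{Alg}$ for the category of algebras and $U\colon\mathrm{Alg}\to\mathcal E$ for the forgetful functor.

With hom-sets in place of mapping spaces, algebras are the algebraically fibrant objects of [Nik11]. The enrichment is as in the enriched small object argument [Rie14, Chapter 13].

**Proposition 3.2.** *The category $\mathrm{Alg}$ is locally presentable, and it is enriched, tensored and cotensored over simplicial sets. The functor $U$ has a left adjoint $F$, creates limits and $\lambda$-filtered colimits, and preserves cotensors.*

*Proof.* The functors $\operatorname{Hom}(A_j,-)$ preserve limits and $\lambda$-filtered colimits, and the functors $\operatorname{Hom}(B_j,-)$ preserve limits. Hence $U$ creates these limits and colimits. The category $\mathrm{Alg}$ is obtained from $\mathcal E$ by an inserter and an equifier of accessible functors, so it is accessible [AR94, Theorem 2.72 and Lemma 2.76]. Being complete, it is locally presentable, and $F$ exists by the adjoint functor theorem.

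For a simplicial set $K$, the maps $(s_j)^K$ make $X^K$ an algebra. The $n$-simplices of the mapping space from $X$ to $Y$ are the morphisms $X\to Y^{\Delta^n}$. The functor $(-)^K$ is accessible and preserves limits, and its left adjoint is the tensor. ∎

**Definition 3.3.** A morphism $f$ of algebras is a *canonical trivial fibration* if $Uf$ has the right lifting property against all monomorphisms. It is a *canonical cofibration* if it is a retract of a relative $FI$-cell complex. It is an *underlying equivalence* if $Uf$ is a weak equivalence.

The first two classes form a weak factorization system. Every canonical trivial fibration is an underlying equivalence.

### 3.2. Pushouts along cofibrations

Everything in this subsection follows from one lemma, a variant of the construction of colimits in [Nik11]. We draw its consequences first and prove it at the end.

**Lemma 3.4.** *Every partial algebra $Z$ has a universal morphism $Z\to\widehat Z$ to an algebra, called its completion. Its underlying map is a trivial cofibration in $\mathcal E$.*

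Comparing universal properties gives the following.

**Corollary 3.5.**

1. *For $Z\in\mathcal E$, the algebra $FZ$ is the completion of $Z$ with all $D_j$ empty.*
2. *Let $X$ be an algebra, $A\subseteq B$ a monomorphism and $A\to UX$ a map. Then $X\sqcup_{FA}FB$ is the completion of $UX\sqcup_AB$, with the partial structure given by that of $X$.*
3. *The colimit of a chain of injective morphisms of algebras $X_\alpha$ is the completion of $\bigcup_\alpha UX_\alpha$, with $D_j=\bigcup_\alpha\operatorname{Hom}(A_j,UX_\alpha)$.*

**Proposition 3.6.**

1. *The functor $U$ sends relative $FI$-cell complexes to monomorphisms, and relative $FJ$-cell complexes to trivial cofibrations.*
2. *The pushout of an underlying equivalence along a canonical cofibration is an underlying equivalence. In particular, this holds for canonical trivial fibrations.*

*Proof.* Let $X_0\to X_1\to\cdots\to X_\gamma$ be a relative cell complex, with $X_{\alpha+1}=X_\alpha\sqcup_{FA}FB$ for a generating map $A\subseteq B$ depending on $\alpha$.

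(1) We show by induction on $\beta$ that $UX_\alpha\to UX_\beta$ is a monomorphism, respectively a trivial cofibration, for all $\alpha\le\beta$. A successor step is the composite
$$UX_\alpha\longrightarrow UX_\alpha\sqcup_AB\longrightarrow UX_{\alpha+1},$$
whose second map is a trivial cofibration by Corollary 3.5(2). At a limit ordinal $\beta$, the map $\bigcup_{\alpha<\beta}UX_\alpha\to UX_\beta$ is a trivial cofibration by Corollary 3.5(3). Each $UX_\alpha$ includes into this union. In the case of $FJ$, the inclusion is a weak equivalence by (E2), applied to the map from a constant chain.

(2) Underlying equivalences are closed under retracts, so it suffices to treat a relative $FI$-cell complex. Let $f_0\colon X_0\to Y_0$ be an underlying equivalence, and let $f_\alpha\colon X_\alpha\to Y_\alpha$ be its pushout. Then $Y_0\to Y_\gamma$ is a relative $FI$-cell complex with the same cells. We prove by induction that each $Uf_\alpha$ is a weak equivalence.

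At a successor step, the map $UX_\alpha\sqcup_AB\to UY_\alpha\sqcup_AB$ is a weak equivalence by (E1). By Corollary 3.5(2) and 2-out-of-3, so is $Uf_{\alpha+1}$.

At a limit ordinal $\beta$, both chains consist of monomorphisms by (1). Hence $\bigcup_{\alpha<\beta}UX_\alpha\to\bigcup_{\alpha<\beta}UY_\alpha$ is a weak equivalence by (E2). By Corollary 3.5(3) and 2-out-of-3, so is $Uf_\beta$. ∎

*Proof of Lemma 3.4.* Write $H_j=\operatorname{Hom}(A_j,Z)$. Evaluation and $s_j$ define a map $D_j\times B_j\cup H_j\times A_j\to Z$. Form the pushout
$$
\begin{array}{ccc}
\coprod_j\,(D_j\times B_j\cup H_j\times A_j)&\longrightarrow& Z\\
\downarrow&&\downarrow\\
\coprod_j\, H_j\times B_j&\longrightarrow& Z^+.
\end{array}
$$
By (E3), the map $Z\to Z^+$ is a trivial cofibration. We make $Z^+$ a partial algebra by setting $D_j^+=H_j\subseteq\operatorname{Hom}(A_j,Z^+)$, with $s_j^+$ adjoint to the bottom map. Then $Z\to Z^+$ is a morphism of partial algebras. For later use, we record that

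> **(†)** the elements of $Z^+\setminus Z$ are the triples $(j,a,b)$, where $a\in H_j\setminus D_j$ and $b\in B_j\setminus A_j$ have the same degree.

Let $g\colon Z\to Y$ be a morphism to an algebra. Any morphism extending $g$ to $Z^+$ must be adjoint, on $H_j\times B_j$, to the map $a\mapsto s_j(ga)$. This formula agrees with $g$ on $D_j\times B_j$ because $g$ is a morphism, and on $H_j\times A_j$ because $s_j(ga)$ extends $ga$. So $g$ extends uniquely to $Z^+$.

Now put $Z_0=Z$ and $Z_{\alpha+1}=Z_\alpha^+$. At limit ordinals, take the union of the presheaves and of their partial structures. Every morphism from $Z$ to an algebra extends uniquely to each $Z_\alpha$, and $Z\to Z_\alpha$ is a trivial cofibration. By the choice of $\lambda$, we have
$$\operatorname{Hom}(A_j,Z_\lambda)=\bigcup_{\alpha<\lambda}\operatorname{Hom}(A_j,Z_\alpha).$$
Hence $\widehat Z=Z_\lambda$ is an algebra. ∎

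## 4. The canonical model structure

We now prove Theorem A. We then show that the resulting model structure is the smallest one with the canonical trivial fibrations.

**Theorem 4.1.** *The category $\mathrm{Alg}$ has a proper, combinatorial, simplicial model structure whose weak equivalences and fibrations are created by $U$. Its trivial fibrations are the canonical ones, every object is fibrant, and $U\colon \mathrm{Alg}\to\mathcal E$ is a right Quillen equivalence.*

*Proof.* The model structure exists by Theorem 2.3 and Propositions 3.2 and 3.6(1). It is simplicial, since $U$ preserves cotensors and pullbacks and creates fibrations and weak equivalences.

On vertices, the maps $s_j$ solve all lifting problems of $UX$ against $J$. So every algebra is fibrant, and the model structure is right proper. It is left proper by Proposition 3.6(2).

Finally, the unit $Z\to UFZ$ is a trivial cofibration by Corollary 3.5(1), so Remark 2.5 applies. ∎

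Together with Theorem 2.1, this proves Theorem A. From now on, $\mathrm{Alg}$ carries this model structure.

**Theorem 4.2.** *Any model structure on $\mathrm{Alg}$ whose trivial fibrations are the canonical ones is left proper, and its weak equivalences include the underlying equivalences.*

*Proof.* Let $\mathcal W$ be its class of weak equivalences. An underlying equivalence $f\colon X\to Y$ factors through the mapping path object as
$$X\longrightarrow X\times_YY^{\Delta^1}\longrightarrow Y.$$
All objects are fibrant in Theorem 4.1, so the first map is a section of a canonical trivial fibration and the second is a canonical trivial fibration. Hence $f\in\mathcal W$.

For left properness we argue as in [MSV25]. Factor a map in $\mathcal W$ as a trivial cofibration of the given structure followed by a canonical trivial fibration, and push both out along a cofibration. The first map stays a trivial cofibration. The second becomes an underlying equivalence by Proposition 3.6(2), and so lies in $\mathcal W$. ∎

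**Remark 4.3.** The first paragraph of this proof is the known argument that a model structure with all objects fibrant is left determined in the sense of [RT03]; see [Gau15]. Smallest model structures exist much more generally [Hen20], but those existence results do not give properness.

## 5. Recognizing cofibrant algebras

In this section we describe the cofibrant algebras without reference to cell attachments. We state two conditions in §5.1, modeled on the classical characterization of term algebras. We prove in §5.2 that they are equivalent to cofibrancy.

### 5.1. Readable algebras

**Definition 5.1.** An *instance* in an algebra $X$ is a pair $i=(j,a)$, where $j\in J$ and $a$ is a simplex of $\operatorname{Hom}(A_j,X)$, say of degree $n$.

- Its *inputs* are the elements in the image of $a\colon\Delta^n\times A_j\to X$.
- Its *outputs* are the elements $[j,a,b]=s_j(a)(\iota_n,b)$, where $b\in B_j\setminus A_j$ has degree $n$ and $\iota_n$ is the top simplex of $\Delta^n$.

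We write $i'\prec i$ if some output of $i'$ is an input of $i$. The algebra $X$ is *readable* if:

- **(R1)** $[j,a,b]=[j',a',b']$ implies $(j,a,b)=(j',a',b')$;
- **(R2)** there is no infinite sequence $i_0\succ i_1\succ i_2\succ\cdots$.

**Proposition 5.2.** *Readable algebras are closed under subalgebras, non-empty products, cotensors by non-empty simplicial sets, and $\lambda$-filtered colimits.*

*Proof.* A morphism of algebras preserves instances, inputs, outputs and the relation $\prec$. So if an algebra admits a morphism to a readable one, it satisfies (R2), and the equation in (R1) forces $j=j'$ and $b=b'$. In the first three cases there is such a morphism: the inclusion, a projection, or evaluation at a vertex. It remains to show that $a=a'$.

For a subalgebra this is immediate. For a product it follows from (R1) in each factor.

For a cotensor $X^K$, view $a$ and $a'$ as maps $K\times\Delta^n\to\operatorname{Hom}(A_j,X)$. Let $(k,t)$ be a simplex of $K\times\Delta^n$ with $t\colon[m]\to[n]$ surjective. Then $t^*b\notin A_j$, since $b$ is a face of $t^*b$. Evaluating the common output at $(k,t)$ gives
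$$[j,a(k,t),t^*b]=[j,a'(k,t),t^*b],$$
so $a(k,t)=a'(k,t)$ by (R1) in $X$. Every simplex $(k,t)$ is a face of one of this form. Indeed, write $t=t'd$ with $d$ injective and $t'$ surjective, choose a retraction $r$ of $d$, and take $(r^*k,t')$. Hence $a=a'$.

Finally, consider a $\lambda$-filtered colimit of readable algebras, which is computed in $\mathcal E$. A failure of (R1) or (R2) involves countably many instances and countably many equations between elements. Since $\lambda$ is uncountable and each $\Delta^n\times A_j$ is $\lambda$-presentable, the failure already occurs at some stage of the diagram. ∎

### 5.2. Readability and cofibrancy

Call a subpresheaf $Z$ of an algebra $X$ *closed* if $s_j(a)$ factors through $Z$ whenever some output of $(j,a)$ lies in $Z$. We regard a closed $Z$ as a partial algebra by setting
$$D_j(Z)=\{a\mid s_j(a)\text{ factors through }Z\}.$$

The set $B_j\setminus A_j$ has elements in all large degrees, so every instance has a degeneracy with an output. Moreover, applying a degeneracy to $a$ does not change the image of $a$ or of $s_j(a)$. Therefore, for closed $Z$,

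> **(‡)** $a\in D_j(Z)$ if and only if some iterated degeneracy of $a$, possibly $a$ itself, has an output in $Z$.

**Lemma 5.3.** *If $X$ is readable and $Z\subseteq X$ is closed, then $\widehat Z\to X$ is injective with closed image.*

*Proof.* We show by induction that each stage of the construction of $\widehat Z$ is identified with a closed subpresheaf of $X$, carrying the partial structure just defined.

Consider a step $Z\to Z^+$. By (†), the new elements are sent to the outputs $[j,a,b]$ with $a\in\operatorname{Hom}(A_j,Z)\setminus D_j(Z)$. These lie outside $Z$ because $Z$ is closed, and they are distinct by (R1). So $Z^+\to X$ is injective.

Now let $(j,a)$ have an output in $Z^+$. Then $a\in\operatorname{Hom}(A_j,Z)$: this follows from closedness if the output is in $Z$, and from (R1) if it is new. Hence $s_j(a)$ factors through $Z^+$, and $Z^+$ is closed. By (‡), the same argument gives $D_j(Z^+)\subseteq\operatorname{Hom}(A_j,Z)=D_j^+$. The reverse inclusion holds by construction.

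At a limit stage, a union of closed subpresheaves is closed. By (‡), its $D_j$ is the union of the earlier ones. ∎

**Theorem 5.4.** *An algebra is cofibrant if and only if it is readable.*

*Proof.* **Cofibrant algebras are readable.** A cofibrant algebra is a retract, and so a subalgebra, of an $FI$-cell complex. By Proposition 5.2, we may assume that $X$ is itself a cell complex.

Splice together the constructions of Corollary 3.5 and Lemma 3.4. This exhibits $X$ as the union of a continuous chain of partial algebras starting at $\emptyset$. Each step either enlarges the presheaf without changing the $D_j$, or has the form $Z\to Z^+$.

Every instance of $X$ enters $D_j$ at exactly one step $Z\to Z^+$. Its inputs lie in $Z$, and its outputs are among the new triples listed in (†). This gives (R1). It also shows that if $i'\prec i$, then $i'$ enters strictly before $i$. This gives (R2).

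**Readable algebras are cofibrant.** Let $X$ be readable. We build an increasing chain of closed subalgebras $X_\alpha\subseteq X$ that is a transfinite composite of cofibrations. Let $X_0=F\emptyset$, which is a closed subalgebra by Lemma 5.3.

Suppose that $X_\alpha\ne X$. We claim there is an element $x\notin X_\alpha$ such that every output in the subpresheaf $\langle x\rangle$ generated by $x$ lies in $X_\alpha$.

If $X_\alpha$ contains all outputs, any $x\notin X_\alpha$ will do. Otherwise, use (R2) to choose a $\prec$-minimal instance $i$ among those with an output outside $X_\alpha$. Since $X_\alpha$ is a subalgebra, some input $x$ of $i$ lies outside $X_\alpha$. Every element of $\langle x\rangle$ is an input of $i$. If such an element is an output of $i'$, then $i'\prec i$, so the element lies in $X_\alpha$ by minimality. This proves the claim.

Put $P=UX_\alpha\cup\langle x\rangle$. It contains the same outputs as $X_\alpha$. Hence $P$ is closed and, by (‡), its partial structure is that of $X_\alpha$. By Lemma 5.3, $X_{\alpha+1}=\widehat P$ is a closed subalgebra of $X$. By Corollary 3.5(2), the inclusion $X_\alpha\to X_{\alpha+1}$ is a pushout of the cofibration $FUX_\alpha\to FP$.

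At a limit ordinal, take the completion of the union. This is a closed subalgebra by (‡) and Lemma 5.3, and it is the colimit in $\mathrm{Alg}$ by Corollary 3.5(3). The chain increases strictly, so it reaches $X$. ∎

**Corollary 5.5.** *Cofibrant algebras are closed under subalgebras, non-empty products, cotensors by non-empty simplicial sets, and $\lambda$-filtered colimits.*

## 6. Application: Models with all objects cofibrant

The only limit missing from Corollary 5.5 is the terminal object. We supply it by passing to a slice.

Let $T$ be the free algebra on the terminal presheaf. It is cofibrant, and it is weakly contractible by Corollary 3.5(1). Let $\mathrm{Alg}_{\mathrm{cof}}$ be the full subcategory of $\mathrm{Alg}/T$ on the morphisms $X\to T$ with $X$ cofibrant.

**Theorem 6.1.** *The cofibrations, fibrations and weak equivalences of $\mathrm{Alg}$ make $\mathrm{Alg}_{\mathrm{cof}}$ a proper, combinatorial, simplicial model category in which every object is cofibrant. It is Quillen equivalent to $\mathcal E$.*

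*Proof.* The slice $\mathrm{Alg}/T$ is right proper, combinatorial and simplicial, because $\mathrm{Alg}$ is. The forgetful functor $\mathrm{Alg}/T\to\mathrm{Alg}$ is left Quillen and creates weak equivalences. Its counit $T\times Y\to Y$ is a weak equivalence, by right properness and the fibrancy of $Y$. So it is a Quillen equivalence.

We apply Lemma 2.6 to $\mathrm{Alg}_{\mathrm{cof}}\subseteq\mathrm{Alg}/T$. The limit in the slice of a diagram $(X_k\to T)$ is a subalgebra of the non-empty product $T\times\prod_kX_k$. The cotensor of $X\to T$ by $K$ is a subalgebra of $T\times X^K$, and it equals $T$ if $K$ is empty. Colimits in the slice are computed in $\mathrm{Alg}$. By Corollary 5.5, the subcategory is therefore closed under limits, cotensors and $\lambda$-filtered colimits. In particular, it is complete and cocomplete by Theorem 2.4.

The lifting, retract and 2-out-of-3 axioms pass to any full subcategory. The factorization axiom passes to $\mathrm{Alg}_{\mathrm{cof}}$, because the target of a cofibration with cofibrant source is cofibrant. This gives condition (1) of Lemma 2.6. Condition (2) holds because the cofibrant objects of the slice already lie in $\mathrm{Alg}_{\mathrm{cof}}$.

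The initial object of $\mathrm{Alg}_{\mathrm{cof}}$ is $F\emptyset\to T$. Hence every object is cofibrant, and the model structure is left proper as well. ∎

Together with Theorem 2.1, this proves Theorem B.

## 7. Application: Models with all objects fibrant and cofibrant

Slicing over $T$ destroys fibrancy. When the terminal object is strict we can avoid the slice, as we show in §7.1. In §7.2 we show that a hypothesis of some kind is necessary.

### 7.1. Existence of the model structure

Assume that the $\infty$-category presented by $\mathcal E$ has a strict terminal object. Then any object of $\mathcal E$ that receives a map from a weakly contractible object is weakly contractible. It follows that an algebra $X$ is weakly contractible if and only if there is a map $1\to UX$ from the terminal presheaf. Indeed, if $X$ is weakly contractible, then $UX\to1$ is a trivial fibration and so has a section.

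**Definition 7.1.** Let $\mathrm{Alg}_{\mathrm{bif}}\subseteq\mathrm{Alg}$ be the full subcategory consisting of the terminal algebras and the cofibrant algebras that are not weakly contractible.

Note that an object of $\mathrm{Alg}_{\mathrm{bif}}$ is terminal as soon as it receives a morphism from a weakly contractible algebra.

**Theorem 7.2.** *The fibrations and weak equivalences of $\mathrm{Alg}$ make $\mathrm{Alg}_{\mathrm{bif}}$ a combinatorial simplicial model category in which every object is fibrant and cofibrant. It is Quillen equivalent to $\mathcal E$.*

*Proof.* We apply Lemma 2.6 to $\mathrm{Alg}_{\mathrm{bif}}\subseteq\mathrm{Alg}$.

**Limits and cotensors.** A limit of terminal algebras is terminal. Any other limit of objects of $\mathrm{Alg}_{\mathrm{bif}}$ is a subalgebra of the product of the non-terminal objects in the diagram. It is cofibrant by Corollary 5.5. It is not weakly contractible, since it maps to an algebra that is not. In the same way, $X^K$ is terminal if $X$ is terminal or $K$ is empty, and otherwise it is cofibrant and maps to $X$.

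**Filtered colimits.** Consider a $\lambda$-filtered diagram in $\mathrm{Alg}_{\mathrm{bif}}$. If one of its objects is terminal, then so are all later ones, and so is the colimit. Otherwise the colimit $X$ is cofibrant by Corollary 5.5. A map $1\to UX$ would factor through some stage of the diagram, so $X$ is not weakly contractible.

**The model structure.** Call a morphism of $\mathrm{Alg}_{\mathrm{bif}}$ a cofibration if it is a cofibration in $\mathrm{Alg}$ or has terminal target. This class is closed under retracts.

For the lifting axioms, only cofibrations $X\to1$ need attention. If such a map is a weak equivalence, it is an isomorphism. In a lifting problem against a trivial fibration $E\to B$, the morphism $1\to B$ forces $B$ to be terminal. Then $E$ is terminal too, and a lift exists.

For the factorizations, let $f\colon X\to Y$ be a morphism. If $X$ is terminal, then $f$ is an isomorphism. Otherwise $X$ is cofibrant in $\mathrm{Alg}$, so both factorizations of $f$ in $\mathrm{Alg}$ have a cofibrant middle object. In the (trivial cofibration, fibration) factorization, this object is weakly equivalent to $X$, so it lies in $\mathrm{Alg}_{\mathrm{bif}}$. In the (cofibration, trivial fibration) factorization, it is weakly equivalent to $Y$, so it lies in $\mathrm{Alg}_{\mathrm{bif}}$ unless $Y$ is terminal. In that last case $f$ is itself a cofibration, and we use $f=\mathrm{id}\circ f$. This gives condition (1) of Lemma 2.6.

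**The reflection.** A cofibrant algebra either lies in $\mathrm{Alg}_{\mathrm{bif}}$ or is weakly contractible. In the second case its reflection is terminal. Either way the unit is a weak equivalence, which is condition (2).

Every object is fibrant, since this holds in $\mathrm{Alg}$. If $F\emptyset$ is weakly contractible, then every object of $\mathrm{Alg}_{\mathrm{bif}}$ is terminal, hence also initial. Otherwise $F\emptyset$ is the initial object, and each map out of it is a cofibration by our definition. So every object is cofibrant. ∎

Together with Theorem 2.1, this proves Theorem C.

**Example 7.3.** A unital map from the zero ring to $R$ forces $1=0$ in $\pi_0R$, and hence $R\simeq0$. So Theorem 7.2 applies to $E_n$-ring spectra for $1\le n\le\infty$ and to animated commutative rings.

It also applies to any presentable $\infty$-category $\mathcal C$ after a new terminal object is adjoined. The result is presentable, since it is the accessible localization of $\mathcal C\times[1]$ spanned by the objects $(X,0)$ and the terminal object.

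### 7.2. An obstruction

We include the next result to show the limits of Theorem 7.2. To our recollection, an obstruction of this kind is due to Reid Barton, and we claim no novelty for it.

**Proposition 7.4.** *No model category whose initial object is fibrant and whose terminal object is cofibrant presents the $\infty$-category of spaces under $S^0$.*

*Proof.* Suppose there is one, with initial object $0$ and terminal object $1$. Let $P$ be a cofibrant object representing $S^0\sqcup\{*\}$. There are two maps $S^0\sqcup\{*\}\to S^0$ under $S^0$. Since $0$ is fibrant, they are represented by morphisms $x_0,x_1\colon P\to0$.

Let $E$ be the pushout of a cylinder inclusion $P\sqcup P\to\operatorname{Cyl}P$ along $(x_0,x_1)$. This is the homotopy coequalizer of $x_0$ and $x_1$. It represents $S^0$ with its two points joined by an interval, so $E\to1$ is a weak equivalence.

Let $0\to Q$ be the strict coequalizer of $x_0$ and $x_1$. It is an epimorphism, so there is at most one morphism from $Q$ to any given object. The projection $\operatorname{Cyl}P\to P$ induces a morphism $E\to Q$, through which $E\to1$ factors. Hence any two morphisms $1\to X$ agree after composition with the weak equivalence $E\to1$.

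Since $1$ is cofibrant, it follows that there is at most one map $1\to X$ in the homotopy category for every fibrant $X$. But if $X$ represents a circle with both base points equal, these maps are in bijection with $\pi_1(S^1)=\mathbb Z$. This is a contradiction. ∎

## References

- **[AR94]** J. Adámek and J. Rosický, *Locally presentable and accessible categories*, Cambridge University Press, 1994.
- **[BH22]** J. Bourke and S. Henry, *Algebraically cofibrant and fibrant objects revisited*, Homology Homotopy Appl. 24 (2022).
- **[CR14]** M. Ching and E. Riehl, *Coalgebraic models for combinatorial model categories*, Homology Homotopy Appl. 16 (2014).
- **[Dug01]** D. Dugger, *Combinatorial model categories have presentations*, Adv. Math. 164 (2001).
- **[Gau15]** P. Gaucher, *Left determined model categories*, New York J. Math. 21 (2015).
- **[GK17]** D. Gepner and J. Kock, *Univalence in locally cartesian closed ∞-categories*, Forum Math. 29 (2017).
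- **[Hen20]** S. Henry, *Minimal model structures*, arXiv:2011.13408.
- **[Hir03]** P. Hirschhorn, *Model categories and their localizations*, American Mathematical Society, 2003.
- **[Lac02]** S. Lack, *A Quillen model structure for 2-categories*, K-Theory 26 (2002).
- **[Lur09]** J. Lurie, *Higher topos theory*, Princeton University Press, 2009.
- **[MSV25]** L. Moser, M. Sarazola and P. Verdugo, *Double categorical equivalences*, arXiv:2509.23181.
- **[Nik11]** T. Nikolaus, *Algebraic models for higher categories*, Indag. Math. 21 (2011).
- **[Rez02]** C. Rezk, *Every homotopy theory of simplicial algebras admits a proper model*, Topology Appl. 119 (2002).
- **[Rie14]** E. Riehl, *Categorical homotopy theory*, Cambridge University Press, 2014.
- **[RT03]** J. Rosický and W. Tholen, *Left-determined model categories and universal homotopy theories*, Trans. Amer. Math. Soc. 355 (2003).
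- **[Str72]** A. Strøm, *The homotopy category is a homotopy category*, Arch. Math. 23 (1972).
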